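\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,listings,url}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\elems}{\operatorname{set}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Unsign}{\mathsf{unsign}}
\newcommand{\Jn}{\mathsf{join}}
\newcommand{\Eval}{\mathsf{eval}}
\newcommand{\bigO}{\mathcal{O}}

\title{A Short Proof of Log-Linear Equivalence Checking for Orthocomplemented Bisemilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Log-Linear Equivalence Checking}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A proof checker can recognize many equivalent propositional formulas without using distributivity or absorption. The remaining laws of Boolean algebra define orthocomplemented bisemilattices, whose word problem Guilloud and Kun\v{c}ak solved in time $\bigO(n\log^2 n)$. We give a short, self-contained proof of their theorem. We first construct the free algebra from nested finite sets, which makes term rewriting and confluence unnecessary. We then evaluate terms in this algebra by structural recursion and bound the cost by one inequality. The simpler argument also gives a better bound: $\bigO(n\log n)$ in the worst case, deterministically and without hashing.
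\end{abstract}

\section{Introduction}

Verification tools often need to know whether two propositional formulas are equivalent. Since this question is coNP-complete, a tool that must answer in predictable time can ask instead whether the equivalence follows from a fixed subset of the Boolean laws. Guilloud and Kun\v{c}ak~\cite{GK} proposed the laws of Table~\ref{tab:laws}, whose models they call \emph{orthocomplemented bisemilattices} (OCBSL). They showed that equivalence under these laws is almost as cheap to test as syntactic equality.

Such a test is meant to run in the trusted kernel of a proof assistant, so the argument behind it should be easy to check in full. This paper gives an argument that needs only finite sets, induction, sorting and balanced search trees.

\begin{table}[bth]
\centering
\begin{tabular}{rc@{\quad}|@{\quad}rc}
L1: & $x\sqcup y=y\sqcup x$ & L1$'$: & $x\land y=y\land x$\\
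L2: & $x\sqcup(y\sqcup z)=(x\sqcup y)\sqcup z$ & L2$'$: & $x\land(y\land z)=(x\land y)\land z$\\
L3: & $x\sqcup x=x$ & L3$'$: & $x\land x=x$\\
L4: & $x\sqcup 1=1$ & L4$'$: & $x\land 0=0$\\
L5: & $x\sqcup 0=x$ & L5$'$: & $x\land 1=x$\\
L6: & $\neg\neg x=x$ & & \\
L7: & $x\sqcup\neg x=1$ & L7$'$: & $x\land\neg x=0$\\
L8: & $\neg(x\sqcup y)=\neg x\land\neg y$ & L8$'$: & $\neg(x\land y)=\neg x\sqcup\neg y$
\end{tabular}
\medskip
\caption{The OCBSL axioms, numbered as in~\cite{GK}.}
\label{tab:laws}
\end{table}

\subsection{Problem Statement}

\begin{definition}[Word Problem]
Two terms $s,t$ built from variables and $\sqcup,\land,\neg,0,1$ are \emph{equivalent} if they have the same value in every OCBSL under every assignment of the variables. The \emph{word problem} asks whether two given terms are equivalent.
\end{definition}

As in the analysis of~\cite[Section~5]{GK}, the input size $n=|s|+|t|$ is the number of nodes in the two syntax trees. We count time on a random access machine with words of $\bigO(\log n)$ bits, where a variable name occupies one word.

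\medskip\noindent\textbf{Contribution.}
We give a new proof of the $\bigO(n\log^2 n)$ bound of~\cite{GK}, in the following stronger form.

\begin{theorem}\label{thm:main}
The word problem for orthocomplemented bisemilattices can be decided deterministically in worst-case time $\bigO(n\log n)$.
\end{theorem}

\subsection{Related Work}

The only earlier proof of a log-linear bound that we know is that of Guilloud and Kun\v{c}ak~\cite{GK}. They complete the axioms to a rewrite system modulo commutativity and establish confluence by checking critical pairs. They then build the rules into the tree isomorphism algorithm of Aho, Hopcroft and Ullman~\cite{AHU}. To avoid quadratic time, two mutually recursive procedures visit subterms in order of size and rewrite around the largest one before entering it. A recurrence bounds the work that is wasted nonetheless.

We keep four ideas from their paper: eliminating $\land$, detecting complements by a subset test (their rules A7 and A9), naming normal forms by integer codes, and examining a small operand first in case it is $0$. Our normal forms are theirs, written as sets. What changes is the proof that normal forms are unique, the way they are computed, and the analysis of the cost.

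Later work evaluates the OCBSL algorithm in practice and gives a quadratic normalization algorithm for ortholattices~\cite{GBMK}. Ortholattice reasoning has since been extended with axioms~\cite{GKax} and verified in Coq~\cite{GP}. Ortholattices satisfy absorption, so their word problem is a different one.

The general techniques we use are classical. Proving uniqueness of normal forms by building a model from them goes back at least to van der Waerden~\cite{vdW}, and the join of our model is a Rees quotient of set union. Writing negation as a box around an unordered collection recalls Spencer-Brown~\cite{SB}. Storing negation as a sign bit is standard in BDD packages~\cite{BRB}, and our cost analysis is a potential argument~\cite{Tarjan}.

\subsection{Overview of the Algorithm}

We view a join as a set, and a negated join as a set enclosed in a box. Suitable nested sets form an OCBSL in which two terms have the same value exactly when they are equivalent (Section~\ref{sec:word}).

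The algorithm computes these values bottom-up (Section~\ref{sec:algo}). An intermediate result is an unsorted list with a sign, and negation only reverses the sign. A join either discards one operand or concatenates two lists, after packing each negative operand into a box. Discarding and packing both reduce the weight of the lists that remain, and this loss of weight pays for the work.

\section{Preliminaries}

We first remove $\land$ and $1$ from the language.

\begin{lemma}\label{lem:meet}
Every OCBSL satisfies $1=\neg0$ and $x\land y=\neg(\neg x\sqcup\neg y)$. Conversely, a structure $(S,\sqcup,\neg,0,1)$ satisfying L1--L7 becomes an OCBSL when $\land$ is defined by this formula.
\end{lemma}
\begin{proof}
Laws L5, L1 and L7 give $\neg0=\neg0\sqcup0=1$, and L6 and L8$'$ give the formula for $\land$. Conversely, that formula and L6 give L8 and L8$'$. Hence $\neg$ is an isomorphism from $(S,\sqcup,\neg,0,1)$ to $(S,\land,\neg,1,0)$, and it carries L1--L7 to their primed versions. \qed
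\end{proof}

Eliminating $\land$ and $1$ takes linear time and multiplies the size of a term by at most four. From now on, terms contain only variables, $0$, $\neg$ and $\sqcup$.

\section{Word Problem on Orthocomplemented Bisemilattices}
\label{sec:word}

\subsection{An Algebra of Nested Sets}

\begin{definition}
\emph{Atoms} are generated inductively. Every variable is an atom, and for every plain set $B$ of atoms there is an atom $\bx B$, called a \emph{box}. Here a finite set $A$ of atoms
\begin{itemize}
\item \emph{clashes} if it contains a box $\bx B$ with $B\subseteq A$;
\item is a \emph{lone box} if it has the form $\{\bx B\}$;
\item is \emph{plain} if it does not clash and is not a lone box.
\end{itemize}
\end{definition}

One should read a set as the join of its elements, and $\bx B$ as the negation of $B$. Boxes are formal objects: they differ from variables, and $\bx B=\bx{B'}$ only if $B=B'$.

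Let $F$ consist of all plain sets and all lone boxes. Its constants are $0=\emptyset$ and $1=\{\bx\emptyset\}$; note that $1$ clashes. For any finite set $A$ of atoms, define $[A]\in F$ by
\[
[A]=\begin{cases}1&\text{if $A$ clashes,}\\ A&\text{otherwise.}\end{cases}
\]
The operations of $F$ are
\[
A\sqcup A'=[A\cup A'],\qquad
\neg B=\{\bx B\},\qquad \neg\{\bx B\}=B\qquad(B\text{ plain}).
\]

We need two facts about the bracket. First, $[A]=A$ for all $A\in F$. Indeed, if $\{\bx B\}$ clashes, then $B\subseteq\{\bx B\}$, and so $B=\emptyset$ because $B$ is not a lone box. Second, all finite sets $A,A'$ of atoms satisfy
\begin{equation}\label{eq:union}
[A]\sqcup[A']=[A\cup A'].
\end{equation}
If neither set clashes, this is the definition of $\sqcup$. Otherwise both sides are $1$, because a superset of a clashing set clashes.

\subsection{Soundness and Completeness}

Write $\sem t$ for the value of a term $t$ in $F$ when each variable $x$ is assigned $\{x\}$.

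\begin{proposition}\label{prop:free}
Terms $s$ and $t$ are equivalent if and only if $\sem s=\sem t$.
\end{proposition}
\begin{proof}
By the two facts above, $F$ inherits L1, L2, L3 and L5 from set union. Law L6 holds by definition. Laws L4 and L7 hold because $A\cup\{\bx\emptyset\}$ and $B\cup\{\bx B\}$ clash. By Lemma~\ref{lem:meet}, $F$ is an OCBSL, so equivalent terms have the same value in $F$.

Conversely, take an OCBSL $S$ and an assignment $h$ of the variables in $S$. Extend $h$ recursively to boxes and to finite sets of atoms by
\[
h(\bx B)=\neg h(B),\qquad h(A)=\bigsqcup_{a\in A}h(a),\qquad h(\emptyset)=0.
\]
Laws L1--L3 and L5 give $h(A\cup A')=h(A)\sqcup h(A')$. If $A$ clashes, then $A=A\cup B\cup\{\bx B\}$ for some $B$, and so
\[
h(A)=h(A)\sqcup h(B)\sqcup\neg h(B)=1.
\]
This applies in particular to the element $1$ of $F$. Hence $h([A])=h(A)$ for every $A$, and $h\colon F\to S$ preserves $\sqcup$. It preserves $\neg$ on plain sets by definition, and on lone boxes by L6. By induction, $h(\sem t)$ is the value of $t$ in $S$. Thus $\sem s=\sem t$ implies that $s$ and $t$ agree in $S$. \qed
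\end{proof}

\section{Algorithm and Complexity}
\label{sec:algo}

\subsection{Evaluation with Signed Lists}

For a list $L$ of atoms, possibly with repetitions, let $\elems(L)$ be its set of entries and let $[L]=[\elems(L)]$. We write $()$ for the empty list and $K\cdot M$ for concatenation.

\begin{definition}
A \emph{signed list} is an expression $+L$ or $-L$, where $L$ is a list of atoms such that $\elems(L)$ is not a lone box. Its \emph{value} is $\val(+L)=[L]$ or $\val(-L)=\neg[L]$. The \emph{weight} of an atom is
\[
w(x)=2,\qquad w(\bx B)=2+|B|.
\]
The weight of a list, signed or not, is the sum of the weights of its entries, counted with repetitions.
\end{definition}

Here $|B|$ is the cardinality of $B$. The weight looks only one level into each box, just as a test for a clash does. The exclusion of lone boxes ensures that no box ever has to be unpacked into a list. Figure~\ref{fig:algo} gives the whole algorithm.

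\begin{figure}[tb]
\begin{lstlisting}
def unsign($u$) = $u$ match
    case $+L$ $\Rightarrow$ $L$
    case $-L$ $\Rightarrow$ if $\elems(L)$ clashes then $()$ else $(\bx{\elems(L)})$
def join($u$, $v$) =
    if $w(u)>w(v)$ then exchange $u$ and $v$
    val $K$ = unsign($u$)
    if $K$ is empty then return $v$
    val $M$ = unsign($v$)
    if $M$ is empty, or $K$ and $M$ are the same list of length 1 then return $u$
    return $+(K\cdot M)$
def eval($t$) = $t$ match
    case variable $x$ $\Rightarrow$ $+(x)$
    case $0$ $\Rightarrow$ $+()$
    case $\neg t_1$ $\Rightarrow$ eval($t_1$) with its sign reversed
    case $t_1\sqcup t_2$ $\Rightarrow$ join(eval($t_1$), eval($t_2$))
def equivalent($s$, $t$) = ( $[$unsign(eval($s$))$]$ == $[$unsign(eval($t$))$]$ )
\end{lstlisting}
\caption{Deciding equivalence in OCBSL.}
\label{fig:algo}
\end{figure}

\begin{lemma}[Correctness]\label{lem:correct}
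For every term $t$, the result $\Eval(t)$ is a signed list and $[\Unsign(\Eval(t))]=\sem t$.
\end{lemma}
\begin{proof}
First, $[\Unsign(u)]=\val(u)$ for every signed list $u$. For $u=+L$ this is the definition. For $u=-L$, either $\elems(L)$ clashes and both sides are $0$, or $\elems(L)$ is plain and both sides are $\{\bx{\elems(L)}\}$.

It follows that $\Jn(u,v)$ has value $\val(u)\sqcup\val(v)$. Indeed, lines 7 and 9 discard an operand whose value is $0$ or equals that of the other operand, and line 10 is justified by~\eqref{eq:union}.

We must also check that line 10 returns a signed list. Suppose $\elems(K\cdot M)$ were a lone box. As $K$ and $M$ are nonempty, $\elems(K)$ and $\elems(M)$ would both be this lone box. Since $u$ and $v$ are signed lists, neither $K$ nor $M$ could come from line 2. Both would come from line 3 and have length one, so the call would have returned at line 9.

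Induction on $t$ now shows that $\Eval(t)$ is a signed list of value $\sem t$. \qed
\end{proof}

\begin{example}
The difficult case identified in~\cite[Section~5.2]{GK} has the shape
\[
t_1=x_1,\qquad t_{k+1}=x_{k+1}\sqcup\neg(\neg t_k\sqcup z),\qquad\text{with, say, } z=\neg(y\sqcup\neg y).
\]
Here $\sem{t_k}=\{x_1,\dots,x_k\}$, and boxing this set for every $k$ would take quadratic time. But $\Eval(\neg t_k)$ has weight $2k$, while $\Eval(z)=-(y,\bx{\{y\}})$ has weight $5$. For $k\geq3$, their join finds the clash in the lighter list and returns the heavier one unread.
\end{example}

\subsection{Log-Linear Time}

Within $\Eval$, only line 3 reads through a list. Let the \emph{charge} of a call $\Unsign(-L)$ be $w(L)$, and let $C(t)$ be the total charge incurred by $\Eval(t)$.

\begin{lemma}\label{lem:weight}
Every term $t$ satisfies $w(\Eval(t))+C(t)/2\leq4|t|$.
\end{lemma}
\begin{proof}
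A leaf has weight at most $2$ and no charge, and a negation changes neither quantity. By induction, it suffices to show that a call $\Jn(u,v)$ with result $r$ and total charge $c$ satisfies
\[
w(r)+c/2\leq w(u)+w(v)+4.
\]
After line 5 we have $w(u)\leq w(v)$. There are three ways to return.
\begin{itemize}
\item At line 7, we have $r=v$ and $c\leq w(u)$.
\item At line 9, we have $r=u$ and $c\leq w(u)+w(v)\leq2w(v)$.
\item At line 10, an operand $+L$ contributes $w(L)$ to $w(r)$ and nothing to $c$. An operand $-L$ contributes $w(L)/2$ to $c/2$, and it contributes to $r$ one box of weight at most $2+|L|\leq2+w(L)/2$.
\end{itemize}
The inequality holds in each case. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The algorithm is correct by Proposition~\ref{prop:free} and Lemma~\ref{lem:correct}. It calls $\Unsign$ $\bigO(n)$ times, so it creates $\bigO(n)$ boxes. By Lemma~\ref{lem:weight}, all its lists have weight, and hence length, $\bigO(n)$.

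Represent each atom by an integer code: a variable by its name and a box by a serial number, with one bit to tell the two kinds apart. With the code of $\bx B$, store the sorted array of the codes in $B$. Keep these arrays as the keys of a balanced search tree, ordered lexicographically, and issue a new code only for an array that is not yet in the tree. Inductively, atoms are equal exactly when their codes are.

Represent a list as a linked list, together with its weight and a pointer to its last cell. Each result of $\Eval$ is used once, so lists can be concatenated in place. Apart from line 3, evaluation therefore takes constant time per node.

Line 3 sorts a copy of $L$ and removes duplicates. It tests for a clash by binary search in this copy for each element of $B$, for each box $\bx B$ in the copy. This makes at most $w(L)$ searches. If there is no clash, it finds or inserts the copy in the search tree, using $\bigO(\log n)$ comparisons that each cost $\bigO(1+|L|)$. So line 3 takes time $\bigO((1+w(L))\log n)$.

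The two evaluations thus take time $\bigO((n+C(s)+C(t))\log n)$, and Lemma~\ref{lem:weight} gives $C(s)+C(t)\leq8n$. Line 16 then calls $\Unsign$ twice and checks whether the two resulting sets both clash or are equal. By the same method, this takes time $\bigO(n\log n)$. \qed
\end{proof}

\begin{remark}[Shared subterms]
A term given as a directed acyclic graph can be evaluated as the tree it represents. A log-linear bound in the size of the graph itself is unlikely. Given nonempty sets $P_1,\dots,P_m,Q_1,\dots,Q_m$ of variables and a fresh variable $y$, let
\[
p=\bigsqcup_i\neg\bigsqcup P_i,\qquad q_j=p\sqcup\bigsqcup Q_j,\qquad
t=y\sqcup\bigsqcup_j\neg(y\sqcup\neg q_j).
\]
If some $P_i\subseteq Q_j$, then $\sem{q_j}=1$ and so $\sem t=1$. Otherwise the sets $A_j=\{\bx{P_1},\dots,\bx{P_m}\}\cup Q_j$, $B_j=\{y,\bx{A_j}\}$ and $\sem t=\{y,\bx{B_1},\dots,\bx{B_m}\}$ are all plain, so $\sem t\neq1$. With $p$ shared, the graph of $t$ has size linear in the total size of the given sets. Williams~\cite{Williams} showed that deciding whether some $P_i\subseteq Q_j$ in time $m^{2-\varepsilon}d^{\bigO(1)}$, over a universe of size $d$ and for a fixed $\varepsilon>0$, would refute the Strong Exponential Time Hypothesis.
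\end{remark}

\section{Conclusion}

We have reproved the theorem of Guilloud and Kun\v{c}ak and removed a logarithmic factor from its bound. Uniqueness of normal forms comes down to the fact that a superset of a clashing set clashes. The running time comes down to the fact that a join loses at least half as much weight as it reads, up to an additive constant. Since the algorithm is a structural recursion and both facts are used through direct inductions, the proof should be a convenient starting point for a formally verified equivalence checker.

\begin{thebibliography}{10}

\bibitem{AHU}
Aho, A.V., Hopcroft, J.E., Ullman, J.D.: The Design and Analysis of Computer Algorithms. Addison-Wesley (1974)

\bibitem{BRB}
Brace, K.S., Rudell, R.L., Bryant, R.E.: Efficient implementation of a BDD package. In: 27th Design Automation Conference, pp. 40--45 (1990)

\bibitem{GBMK}
Guilloud, S., Bucev, M., Milovan\v{c}evi\'c, D., Kun\v{c}ak, V.: Formula normalizations in verification. In: Computer Aided Verification (CAV). Springer (2023)

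\bibitem{GK}
Guilloud, S., Kun\v{c}ak, V.: Equivalence checking for orthocomplemented bisemilattices in log-linear time. In: Tools and Algorithms for the Construction and Analysis of Systems (TACAS). Springer (2022). arXiv:2110.03315

\bibitem{GKax}
Guilloud, S., Kun\v{c}ak, V.: Orthologic with axioms. Proc. ACM Program. Lang. \textbf{8}(POPL), Article 39 (2024). arXiv:2307.07569

\bibitem{GP}
Guilloud, S., Pit-Claudel, C.: Verified and optimized implementation of orthologic proof search (2025). arXiv:2501.09418

\bibitem{SB}
Spencer-Brown, G.: Laws of Form. Allen and Unwin (1969)

\bibitem{Tarjan}
Tarjan, R.E.: Amortized computational complexity. SIAM J. Algebraic Discrete Methods \textbf{6}(2), 306--318 (1985)

\bibitem{vdW}
van der Waerden, B.L.: Free products of groups. Amer. J. Math. \textbf{70}(3), 527--528 (1948)

\bibitem{Williams}
Williams, R.: A new algorithm for optimal 2-constraint satisfaction and its implications. Theoret. Comput. Sci. \textbf{348}(2--3), 357--365 (2005)

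\end{thebibliography}
\end{document}
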